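\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\Frob}{\mathrm{Frob}}
\DeclareMathOperator{\Ad}{Ad}
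\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[Monodromy of infinitely ramified compatible systems]{On the dependence on $\ell$ of the monodromy groups of infinitely ramified compatible systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Serre showed that the monodromy groups of a compatible system of $\ell$-adic Galois representations all have the same formal character. Allowing ramification at a very sparse infinite set of primes, we prove that a family of split semisimple groups is subject to no other constraint. We also construct a system which looks locally like the system of Tate modules of an abelian surface, but which is reducible for exactly the primes $\ell$ in an arbitrary prescribed set.
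\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\textbf{Context.} Let $\Sigma$ be a set of primes of density zero, and consider a family
\[ \left( \rho_\ell : G_\Q \to \GL_n(\Q_\ell) \right)_\ell \]
of continuous semisimple representations, one for each prime $\ell$. We call the family \emph{compatible outside $\Sigma$} if there are polynomials $P_q(x) \in \Q[x]$ ($q \notin \Sigma$) such that, for each $\ell$ and all but finitely many $q \notin \Sigma$, the representation $\rho_\ell$ is unramified at $q$ and
\begin{equation}\label{eqn_compatible}
\det(x - \rho_\ell(\Frob_q)) = P_q(x).
\end{equation}
It is \emph{strictly} compatible outside $\Sigma$ if this holds whenever $q \notin \Sigma \cup \{\ell\}$. For finite $\Sigma$ these are the notions of Serre \cite{Ser68}. The condition of density zero is a natural one: by a theorem of Khare--Rajan \cite{KR01}, the ramified primes of a semisimple $\ell$-adic representation always satisfy it.

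Write $\mathbf{G}_\ell$ for the monodromy group of $\rho_\ell$, that is, the Zariski closure of its image. When the system comes from a motive, the conjectures of Tate and Mumford--Tate predict that $\mathbf{G}_\ell \subset \GL_n$ does not depend on $\ell$. In particular, neither the irreducibility of $\rho_\ell$ nor the dimension of its space of invariants should depend on $\ell$. For curves over finite fields, independence of $\ell$ was deduced from the Langlands correspondence by Chin \cite{Chi04}. Over number fields there are partial results for automorphic systems, obtained using potential automorphy (see e.g.\ \cite{PT15, FW25, Dai26}).

It is natural to ask how much of this follows from compatibility itself. Serre \cite{Ser81} proved that the \emph{formal character} of $\mathbf{G}_\ell$, meaning the conjugacy class in $\GL_n$ of a maximal torus, is independent of $\ell$. Larsen--Pink \cite{LP92} went further for strictly compatible systems and for $\ell$ in a set of density one. They worked with an arbitrary profinite group equipped with a dense set of `Frobenius elements', and gave examples in that generality in which the monodromy group varies. These examples do not decide what happens for the Galois group of a number field with its actual Frobenius elements, where reciprocity laws intervene, and where one may also impose purity, the de Rham property, and compatibility at the ramified primes. Representations of $G_\Q$ with some of these properties, but which are not motivic, do exist. Following Ramakrishna's construction of infinitely ramified representations \cite{Ram00}, Khare--Larsen--Ramakrishna \cite{KLR05} found two-dimensional ones which are pure and rational at a set of primes of density one, and even compatible pairs of them. Their examples have monodromy group $\GL_2$. We know of no earlier example, over a number field, in which the monodromy group varies with $\ell$.

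\textbf{Results.} We answer the question for split semisimple groups when $\Sigma$ is allowed to be infinite. Say that $\Sigma$ is \emph{sparse} if $\sum_{q \in \Sigma} 1/\log q < \infty$. A sparse set has only $O(\log y)$ elements less than $y$. Our first theorem is a converse to that of Serre.

\begin{introthm}[Theorem \ref{thm_formal_character}]\label{introthm_A}
For each prime $\ell$, let $\mathbf{G}_\ell \subset \GL_{n, \Q_\ell}$ be a split connected semisimple group. Then the $\mathbf{G}_\ell$ are the monodromy groups of a system which is compatible outside a sparse set if and only if they all have the same formal character. In this case the $\rho_\ell$ may be taken de Rham, with Hodge--Tate weights independent of $\ell$. If moreover $-1$ lies in the Weyl group of some $\mathbf{G}_\ell$, then the $P_q$ may be taken pure of weight $0$.
\end{introthm}

For example, let $\cR$ be any set of primes. Taking $\SL_2 \subset \GL_3$ for $\ell \in \cR$ and $\SO_3$ for $\ell \notin \cR$, we get a pure system of rank $3$ whose members have a non-zero invariant vector for $\ell \in \cR$ and are absolutely irreducible for all other $\ell$. In the same way one can alternate at will between $\Sp_{2r}$ and $\SO_{2r}$ ($r \geq 2$), or between $G_2$ and $\SL_3$ in rank $7$.

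Theorem \ref{introthm_A} says nothing about the primes in $\Sigma$, and its systems need not be strictly compatible. Our second theorem shows that the phenomenon survives both compatibility at the ramified primes and strictness.

\begin{introthm}[Theorem \ref{thm_surfaces}]\label{introthm_B}
Let $\cR$ be any set of primes. There are a sparse set $\Sigma$, abelian surfaces $A_q$ over $\Q_q$ for all primes $q$, with good reduction if $q \notin \Sigma$, and de Rham representations $\rho_\ell : G_\Q \to \GSp_4(\Q_\ell)$ with cyclotomic multiplier, such that:
\begin{enumerate}
\item For each $\ell$, we have $\rho_\ell|_{G_q} \cong V_\ell A_q$ for all but finitely many primes $q$.
\item If $\ell \notin \cR$ then $\rho_\ell$ has open image. If $\ell \in \cR$ then $\rho_\ell$ is the direct sum of two irreducible representations of dimension $2$.
\end{enumerate}
If $\cR$ is finite, one can arrange in addition that $\rho_\ell|_{G_q} \cong V_\ell A_q$ for every $\ell$ and every $q \notin \Sigma$, so that the system is strictly compatible outside $\Sigma$.
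\end{introthm}

Thus the `Picard number' $\dim (\wedge^2 \rho_\ell)(-1)^{G_\Q}$ is $2$ for $\ell \in \cR$ and $1$ otherwise. Since all of our monodromy groups are connected, restriction gives examples of the same kind over every number field. We stress that the method requires infinitely many ramified primes. It leaves open the case of finite $\Sigma$, and shows rather that a proof of independence of $\ell$ must use more than the local properties listed above.

The proofs construct all of the $\rho_\ell$ together by successive approximation, fixing the local behaviour at more and more primes along the way. This is the strategy of \cite{KLR05}. It requires a way to lift a representation modulo $\ell^m$, with prescribed restrictions at a large finite set of places, so that the lift is again locally liftable at the primes where it becomes ramified. The known device is to introduce ramified primes in pairs, chosen by the pigeonhole principle. It goes back to Shafarevich (see \cite[\S 9.5]{NSW}), and was developed for lifting problems in \cite{KLR05, HR08, FKP21}; the latter two papers use auxiliary primes which split completely, as we do. These lifting results impose conditions on $\ell$ and on the residual representation. We need every $\ell$, including $\ell = 2$, and for Theorem \ref{introthm_A} we need the trivial residual representation, where the argument becomes a variant of that of Scholz and Reichardt (see \cite[Ch.~2]{Ser92}).

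We therefore ask only that the relevant obstructions be killed by a fixed power of $\ell$, and discard a bounded number of $\ell$-adic digits at each step. Bounds of this kind, derived from irreducibility in characteristic $0$, replace residual hypotheses in \cite{NT23, Tho22}; see also the relative method of \cite{FKP21}. The new difficulty is that the value of a cohomology class on Frobenius at its own ramified prime need not be divisible by that fixed power, so that it cannot be cancelled in the usual way. We deal with this in Proposition \ref{prop_three_primes}, using three auxiliary primes drawn from a long sequence in which each prime imitates its predecessor.

\textbf{Organization of this paper.} In \S \ref{sec_primes} we construct cohomology classes with prescribed local behaviour and controlled ramification. These are used in \S \ref{sec_lifting} to prove the lifting result. In \S \ref{sec_frobenius} we show that congruence conditions on Frobenius elements can be met by pure rational polynomials, and by curves of genus $2$. The two theorems are proved together in \S \ref{sec_main}.

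\textbf{Notation.} Homomorphisms between profinite groups are continuous, and Frobenius elements are arithmetic. A monic polynomial in $\Z[1/q][x]$ is pure of weight $0$ if all of its complex roots have absolute value $1$. Further notation is collected in Table \ref{tab}.

\begin{table}[ht]
\caption{Notation}\label{tab}
\begin{tabular}{|p{0.2\textwidth}|p{0.7\textwidth}|}
\hline
$G_L$, $G_S$ & Absolute Galois group of a number field $L$; Galois group of the maximal extension of $\Q$ unramified outside $S$ \\ \hline
$G_v$, $I_v$ & A decomposition group in $G_\Q$ at the place $v$, and its inertia group \\ \hline
$\epsilon$, $\zeta_D$ & The $\ell$-adic cyclotomic character; a primitive $D$th root of unity \\ \hline
$\Q(\rho)$ & The fixed field of the kernel of $\rho$ \\ \hline
$T_\ell A$, $V_\ell A$ & Integral and rational Tate modules of an abelian variety $A$ \\ \hline
$\cH$ & The subgroup $\{(g_1, g_2) \in \GL_2 \times \GL_2 \mid \det g_1 = \det g_2\}$ of $\GSp_4$ \\ \hline
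$J_f$ & The Jacobian of $y^2 = f(x)$, for $f$ a separable monic sextic \\ \hline
\end{tabular}
\end{table}

\section{Auxiliary primes}\label{sec_primes}

Fix a prime $\ell$ and integers $k, d \geq 1$, and put $\Lambda = \Z/\ell^k$. In this section we are given:
\begin{itemize}
\item A free $\Lambda$-module $M$ of rank at most $d$ with an action of $G_\Q$, and an element $X \in M$ of order $\ell^k$. We put $M^* = \Hom(M, \Lambda(1))$.
\item A finite Galois extension $L/\Q$ containing $\zeta_{2\ell^k}$, such that $G_L$ acts trivially on $M$.
\item A power $e$ of $\ell$.
\end{itemize}
We assume that they satisfy the following conditions.
\begin{enumerate}
\item[(H1)] The image of $\Z[G_\Q]$ in $\End(M)$ contains $e \End(M)$.
\item[(H2)] There is an element $\sigma \in G_\Q$ which acts trivially on $M$ and is such that $\epsilon(\sigma) - 1$ divides $e$ in $\Z_\ell$.
\item[(H3)] The group $H^1(\Gal(L/\Q), M^*)$ is killed by $e$.
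\end{enumerate}
Fix a basis of $\Lambda(1)$. It gives a perfect pairing $\langle \cdot, \cdot \rangle : M \times M^* \to \Lambda$. We write $(\cdot, \cdot)_v$ for the local Tate pairing between $H^1(G_v, M)$ and $H^1(G_v, M^*)$, viewed as taking values in $\Lambda$. Throughout, $S$ is a finite set of places containing $\infty$, $\ell$ and the primes which ramify in $L$. By Poitou--Tate duality \cite[Theorem I.4.10]{Mil06}, the images of $H^1(G_S, M)$ and $H^1(G_S, M^*)$ in the sums over $v \in S$ of the local groups are exact annihilators of each other.

Suppose that $q$ splits completely in $L$, and let $\phi \in G_q$ be a Frobenius lift. Then $H^1(G_q, \Lambda)$ is free of rank $2$ and its cup product is given by the Hilbert symbol. This is perfect, and it is alternating because $-1$ is an $\ell^k$th power in $\Q_q$. It is therefore a unit multiple of the determinant. It follows that there is $\tau \in I_q$, generating the maximal pro-$\ell$ quotient of $I_q$, such that
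\begin{equation}\label{eqn_local_pairing}
(h, \psi)_q = \langle h(\phi), \psi(\tau) \rangle - \langle h(\tau), \psi(\phi) \rangle
\end{equation}
for all $h \in \Hom(G_q, M)$ and $\psi \in \Hom(G_q, M^*)$.

\begin{lemma}\label{lem_independence}
Let $j \geq 0$, let $h_1, \dots, h_j \in H^1(G_S, M)$, and suppose that there are $\tau_1, \dots, \tau_j \in G_L$ with $h_i(\tau_{i'}) = \delta_{i i'} X$. Put $\Psi = H^1(G_S, M^*)$ and $\Psi^\vee = \Hom(\Psi, \Lambda)$. Then the image of the homomorphism
\[ \theta : G_L \to M^j \times \Psi^\vee, \quad g \mapsto \big( (h_i(g))_i, \; \psi \mapsto \langle X, \psi(g) \rangle \big) \]
contains $e^3 (M^j \times \Psi^\vee)$.
\end{lemma}

\begin{proof}
Evaluation of cocycles gives a $G_\Q$-equivariant homomorphism
\[ G_L \to M^j \times \Hom(\Psi, M^*). \]
Let $I$ be its image, and let $I_1$, $I_2$ be the projections of $I$ to the two factors. The element $\sigma$ acts trivially on the first factor and as $\epsilon(\sigma)$ on the second. Applying $\sigma - 1$ shows that $I \supset 0 \times e I_2$, and hence that $I \supset e I_1 \times e I_2$.

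The submodule generated by $X$ contains $eM$, by (H1). Evaluating at the $\tau_i$, we see that $I_1 \supset e M^j$.

Let $J \subset \Psi^\vee$ be the subgroup generated by the functionals $\psi \mapsto \langle x, \psi(g) \rangle$, for $x \in M$ and $g \in G_L$. Its annihilator in $\Psi$ consists of the classes which vanish on $G_L$, and is killed by $e$ by (H3). Hence $J \supset e \Psi^\vee$. An element $g \in G_\Q$ acts on $M^*$ as a unit multiple of the transpose of $g^{-1}$, so (H1) holds also for $M^*$. Choose $y_0 \in M^*$ with $\langle X, y_0 \rangle = 1$. Then $I_2$ is stable under the endomorphisms $y \mapsto e \langle x, y \rangle y_0$ of $M^*$, and so it contains the map $\psi \mapsto e \lambda(\psi) y_0$ for each $\lambda \in J$. Pairing with $X$, we find that the image of $I_2$ in $\Psi^\vee$ contains $e^2 \Psi^\vee$. The lemma follows.
\end{proof}

Put $\kappa(e, d) = 2 e^3 \cdot (e^{3d})!$. What matters about this number is that it does not depend on $k$, $L$ or $S$.

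\begin{proposition}\label{prop_three_primes}
Let $z_v \in H^1(G_v, M)$ for $v \in S$, and let $Y > 0$. There are a set $Q$ of three primes, disjoint from $S$, and a class $h \in H^1(G_{S \cup Q}, M)$, with the following properties:
\begin{enumerate}
\item For each $v \in S$, we have $h|_{G_v} = \kappa(e, d) z_v$.
\item Each $q \in Q$ is greater than $Y$ and splits completely in $L$.
\item For each $q \in Q$, there are a decomposition group $G_q$ and a Frobenius lift $\phi \in G_q$ such that $h(\phi) = 0$ and $h(I_q) \subset \Lambda X$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $R = e^{3d}$. Divide the integers $1 \leq j \leq (R+1)(|M|+1)$ into $R + 1$ consecutive blocks of length $|M| + 1$, numbered $0, \dots, R$, and let $t_j$ be the number of the block containing $j$. We will choose in turn distinct primes $q_j > Y$ outside $S$ which split completely in $L$, elements $\phi_j$, $\tau_j$ of a decomposition group at $q_j$ satisfying \eqref{eqn_local_pairing}, and classes $h_j \in H^1(G_{S \cup \{q_j\}}, M)$. Once $h_j$ has been chosen, we put $B_j = h_j(\phi_j)$, let $\beta(j)$ be the least index $i$ such that $B_i \equiv B_j \bmod e^3 M$, and put
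\[ C_j = 2 B_{\beta(j)} - B_j. \]
Thus $C_j \equiv B_j \bmod e^3 M$. We have no control over $B_j$, but we will arrange that:
\begin{enumerate}
\item[(a)] $h_j(\tau_j) = X$, and $h_j|_{G_v} = t_j e^3 z_v$ for each $v \in S$.
\item[(b)] $h_i(\phi_j) = h_j(\phi_i) = C_i$ for each $i < j$.
\end{enumerate}

Suppose that this has been done for all indices less than $j$. Let $\Psi$ and $\theta$ be as in Lemma \ref{lem_independence}, for the set $S' = S \cup \{q_1, \dots, q_{j-1}\}$ and the classes $h_1, \dots, h_{j-1}$. Define $\lambda \in \Psi^\vee$ by
\[ \lambda(\psi) = t_j e^3 \sum_{v \in S} (z_v, \psi)_v + \sum_{i < j} \langle C_i, \psi(\tau_i) \rangle. \]
We claim that $\xi = ((C_i)_{i < j}, \lambda)$ lies in the image of $\theta$. If $j = 1$ then $\xi = 0$. If $j > 1$, the reciprocity law for $h_{j-1}$ and $\psi \in \Psi$ reads
\begin{multline*}
\langle X, \psi(\phi_{j-1}) \rangle = t_{j-1} e^3 \sum_{v \in S} (z_v, \psi)_v \\ + \sum_{i < j-1} \langle C_i, \psi(\tau_i) \rangle + \langle B_{j-1}, \psi(\tau_{j-1}) \rangle.
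\end{multline*}
Together with (b), this shows that $\theta(\phi_{j-1}) - \xi \in e^3(M^{j-1} \times \Psi^\vee)$. The claim now follows from Lemma \ref{lem_independence}.

By the Chebotarev density theorem, there are a prime $q_j > Y$ outside $S'$ and a Frobenius lift $\phi_j$, in some decomposition group at $q_j$, such that $\phi_j \in G_L$ and $\theta(\phi_j) = \xi$. Choose $\tau_j$ as in \eqref{eqn_local_pairing}. Consider the following local classes: $t_j e^3 z_v$ at $v \in S$; the unramified class $\phi_i \mapsto C_i$ at $q_i$, for $i < j$; and the class $\phi_j \mapsto 0$, $\tau_j \mapsto X$ at $q_j$. The sum of their pairings with $\psi \in \Psi$ is
\[ \lambda(\psi) - \langle X, \psi(\phi_j) \rangle = 0. \]
Now $\Psi$ is the subgroup of $H^1(G_{S' \cup \{q_j\}}, M^*)$ which is orthogonal to the unramified classes at $q_j$. By Poitou--Tate duality, our local classes therefore come from a global class $h_j$, after the one at $q_j$ has been changed by an unramified class. Properties (a) and (b) hold, and the induction is complete.

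There are at most $|M/e^3 M| \leq R$ indices $i$ with $\beta(i) = i$, so some block contains none of them. This block contains indices $j < j'$ with $B_j = B_{j'}$. The index $i = \beta(j)$ satisfies $\beta(i) = i$, so it lies in an earlier block, and we have $C_i = B_i$ and $C_j = 2 B_i - B_j$. Put $h' = h_j + h_{j'} - 2 h_i$. By (b),
\begin{align*}
h'(\phi_i) &= C_i + C_i - 2 B_i = 0, \\
h'(\phi_j) &= B_j + C_j - 2 C_i = 0, \\
h'(\phi_{j'}) &= C_j + B_{j'} - 2 C_i = 0.
\end{align*}
By (a), $h'|_{G_v} = 2 (t_j - t_i) e^3 z_v$ for $v \in S$, where $1 \leq t_j - t_i \leq R$. We can therefore take $Q = \{q_i, q_j, q_{j'}\}$ and $h = \frac{R!}{t_j - t_i} h'$.
\end{proof}

\section{Lifting with bounded loss}\label{sec_lifting}

Fix a prime $\ell$, and let $\cG$ be a split reductive group over $\Z_\ell$ of one of the following two kinds.
\begin{enumerate}
\item[(I)] $\cG$ is semisimple and simply connected.
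\item[(II)] $\cG$ is $\GSp_4$ or $\cH$. In this case every homomorphism from $G_\Q$ or $G_v$ to $\cG$ is required to have multiplier $\epsilon$.
\end{enumerate}
Let $\cG'$ be the derived group and let $\fg = \Lie \cG'$, a free $\Z_\ell$-module of rank $d$. Put $K_i = \ker(\cG'(\Z_\ell) \to \cG'(\Z/\ell^i))$. If $i \leq j \leq 2i$, we identify $\fg/\ell^{j-i}$ with $K_i/K_j$, and write this identification as $Z \mapsto 1 + \ell^i Z$. By a \emph{root homomorphism} we mean a $\cG(\Z_\ell)$-conjugate $u$ of the parametrization $u_\alpha$ of a root group; in case (II) we allow only the roots $\alpha$ of $\cH$. We call $du(1) \in \fg$ a \emph{root element}. It is non-zero modulo $\ell$.

Let $q \neq \ell$. We say that a homomorphism $\rho : G_q \to \cG(\Z/\ell^m)$ is \emph{of unipotent type} if $\rho(\phi) = 1$ for some Frobenius lift $\phi$ and $\rho(I_q) \subset u(\Z/\ell^m)$ for some root homomorphism $u$. This condition is invariant under conjugation.

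\begin{lemma}\label{lem_local_lifts}
Suppose that $q \equiv 1 \bmod \ell^{m+2}$ and that $\rho : G_q \to \cG(\Z/\ell^m)$ is of unipotent type. Then $\rho$ lifts to $\cG(\Z_\ell)$. In case (II), let $\eta : G_q \to \GL_2(\Z_\ell)$ be any homomorphism of determinant $\epsilon$ which is trivial modulo $\ell^m$. Then the lift may be chosen to be isomorphic over $\Q_\ell$ to $V_\ell E \oplus \eta$, where $E$ is a Tate curve over $\Q_q$.
\end{lemma}

\begin{proof}
Fix a surjection $t : I_q \to \Z_\ell$, and choose a non-zero $s \in \Z_\ell$ such that $\rho(\tau) = u(s t(\tau)) \bmod \ell^m$ for all $\tau \in I_q$. In case (I), we may assume after conjugation that $u = u_\alpha$. There is a square root $q^{1/2} \in 1 + \ell^m \Z_\ell$, and the formulae $\tau \mapsto u(s t(\tau))$, $\phi \mapsto \alpha^\vee(q^{1/2})$ define a lift. In case (II), we may assume that $u$ parametrizes the upper triangular unipotent subgroup of one of the two factors of $\cH$. We use $\tau \mapsto u(s t(\tau))$, $\phi \mapsto \diag(q, 1)$ in that factor, and $\eta$ (for example $\epsilon \oplus 1$) in the other.
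\end{proof}

An \emph{approximation of level $m$} is a triple $(\rho, S, (\rho_v)_{v \in S})$, where $S$ is a finite set of places containing $\ell$ and $\infty$, $\rho : G_S \to \cG(\Z/\ell^m)$ is a homomorphism, and $\rho_v : G_v \to \cG(\Z_\ell)$ is a lift of $\rho|_{G_v}$. We \emph{enlarge} it by adding finitely many primes to $S$, together with local lifts at those primes; these lifts may be ramified.

Given an integer $a \geq 0$, define
\begin{equation}\label{eqn_constants}
e = \ell^{2a}, \qquad b = \ord_\ell \kappa(e, d), \qquad c = a + b.
\end{equation}
Let $\sigma \in G_\Q$. We call an approximation \emph{$(a, \sigma)$-admissible} if $m \geq 2c + 2$ and the following hold.
\begin{enumerate}
\item[(A1)] Under $\Ad \rho$, the module $\fg/\ell^{c+1}$ is a direct sum of submodules $M_1, \dots, M_s$, each of which satisfies (H1) and contains the reduction of a root element.
\item[(A2)] There is a place $v_0 \in S$ such that $\sigma \in G_{v_0}$ and $\rho_{v_0}(\sigma)$ lies in the centre of $\cG$. Moreover, $\epsilon(\sigma) - 1$ divides $\ell^a$.
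\end{enumerate}

\begin{proposition}\label{prop_lifting}
Let $(\rho, S, (\rho_v)_{v \in S})$ be an $(a, \sigma)$-admissible approximation of level $m$. Let $L_0/\Q$ be a finite Galois extension such that $\sigma$ has central image in $\Gal(L_0/\Q)$, and let $Y > 0$. Then there are a set $Q$ of at most $3d$ primes, disjoint from $S$, and a homomorphism $\rho' : G_{S \cup Q} \to \cG(\Z/\ell^{m+1})$, with the following properties:
\begin{enumerate}
\item $\rho' \equiv \rho \bmod \ell^{m-c}$.
\item For each $v \in S$, some $K_{m-c}$-conjugate $\rho'_v$ of $\rho_v$ is a lift of $\rho'|_{G_v}$.
\item Each $q \in Q$ is greater than $Y$ and splits completely in $L_0(\zeta_{\ell^{m+3}})$, and $\rho'|_{G_q}$ is of unipotent type.
\end{enumerate}
For any choice of lifts $\rho'_q$ $(q \in Q)$, the triple $(\rho', S \cup Q, (\rho'_v)_{v \in S \cup Q})$ is an $(a, \sigma)$-admissible approximation of level $m + 1$.
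\end{proposition}

\begin{proof}
Put $W = \fg/\ell^{c+1}$. Since $m - c \geq c + 1$, all homomorphisms which are congruent to $\rho$ modulo $\ell^{m-c}$ define the same action on $W$. The last assertion therefore follows from the others. The element $\sigma$ acts trivially on $W$ and as $\epsilon(\sigma)$ on $W^*$. A central element of a group acts trivially on its cohomology, so we have:
\begin{enumerate}
\item[($*$)] If $L'/\Q$ is a finite Galois extension such that $G_{L'}$ acts trivially on $W^*$ and $\sigma$ is central in $\Gal(L'/\Q)$, then $\ell^a$ kills $H^1(\Gal(L'/\Q), W^*)$.
\end{enumerate}

We first find a global lift, without regard to its local behaviour. Let $o \in H^2(G_\Q, W)$ be the obstruction to lifting $\rho$ to $\cG(\Z/\ell^{m+c+1})$. It is trivial at every place, because $\rho|_{G_v}$ lifts to $\rho_v$ if $v \in S$ and has an unramified lift otherwise. By \cite[Theorem I.4.10]{Mil06}, the group of everywhere locally trivial classes in $H^2(G_\Q, W)$ is dual to the corresponding subgroup of $H^1(G_\Q, W^*)$. By the Chebotarev density theorem, this subgroup is inflated from the Galois group of $\Q(\rho)(\zeta_{\ell^{c+1}})$. It follows from ($*$) that $\ell^a o = 0$. On the other hand, $\ell^a o$ is the obstruction to lifting $\rho \bmod \ell^{m-a}$ to $\cG(\Z/\ell^{m-a+c+1})$, as one sees by using the same set-theoretic lift of $\rho$ to compute both obstructions. We obtain a homomorphism
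\[ \widetilde{\rho} : G_\Q \to \cG(\Z/\ell^{m+b+1}), \qquad \widetilde{\rho} \equiv \rho \bmod \ell^{m-a}. \]

Let $S_1 \supset S$ be a finite set outside which $\widetilde{\rho}$ and $L_0$ are unramified. For $v \in S_1 - S$, choose an unramified lift $\rho_v$ of $\rho|_{G_v}$. For each $v \in S_1$ there is a cocycle $z_v : G_v \to W$ such that $\rho_v \equiv (1 + \ell^{m-a} z_v) \widetilde{\rho} \bmod \ell^{m+b+1}$. In particular,
\begin{equation}\label{eqn_difference}
\rho_v \equiv (1 + \ell^{m-c} \cdot \ell^b z_v) \widetilde{\rho} \bmod \ell^{m+1}.
\end{equation}

We now correct $\widetilde{\rho}$ one summand at a time. For $i = 1, \dots, s$ we will choose a set $Q_i$ of three primes and a cocycle $h_i : G_\Q \to M_i$, unramified outside $S_1 \cup Q_i$. Since $2(m - c) \geq m + 1$, the formula
\[ \rho^{(i)} = \big(1 + \ell^{m-c}(h_1 + \dots + h_i)\big) \widetilde{\rho} \bmod \ell^{m+1} \]
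defines a homomorphism for each $0 \leq i \leq s$. Suppose that $\rho^{(i-1)}$ has been defined, and consider the fields
\[ L' = L_0(\zeta_{\ell^{m+3}}) \cdot \Q(\rho \bmod \ell^{m-c}), \qquad L = L' \cdot \Q(\rho^{(i-1)}). \]
Statement ($*$) applies to $L'$. The group $\Gal(L/L')$ embeds $G_\Q$-equivariantly in $W$, so $\sigma$ acts trivially on it, and $\Hom_{G_\Q}(\Gal(L/L'), W^*)$ is killed by $\ell^a$. By inflation-restriction, $H^1(\Gal(L/\Q), W^*)$ is killed by $e = \ell^{2a}$. Thus (H1)--(H3) hold for $M_i$ and $L$.

Apply Proposition \ref{prop_three_primes} to the set $S_1 \cup Q_1 \cup \dots \cup Q_{i-1}$, taking for $X$ the reduction of a root element $du(1)$ which lies in $M_i$. Since $\kappa(e, d)$ is $\ell^b$ times a unit, we obtain $Q_i$ and $h_i$ such that the class of $h_i$ at $v \in S_1$ is the $M_i$-component of $\ell^b z_v$, and such that its class at each prime of $Q_1 \cup \dots \cup Q_{i-1}$ is zero. At these earlier primes the action on $W$ is trivial, so the cocycle $h_i$ itself vanishes there and $\rho^{(i)}$ agrees with $\rho^{(i-1)}$. If $q \in Q_i$, then $\rho^{(i-1)}|_{G_q}$ is trivial. Hence $\rho^{(i)}|_{G_q} = 1 + \ell^{m-c} h_i$. This is of unipotent type, because $1 + \ell^{m-c} x X \equiv u(\ell^{m-c} x) \bmod \ell^{m+1}$.

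Take $\rho' = \rho^{(s)}$ and $Q = \bigcup_i Q_i$. For $v \in S_1$, the cocycles $\sum_i h_i|_{G_v}$ and $\ell^b z_v$ differ by a coboundary. By \eqref{eqn_difference}, $\rho'|_{G_v}$ is the reduction of a $K_{m-c}$-conjugate of $\rho_v$. This proves (2), and also shows that $\rho'$ is unramified at the primes of $S_1 - S$.
\end{proof}

Suppose that we start with an $(a, \sigma)$-admissible approximation of level $m$ and apply Proposition \ref{prop_lifting} infinitely often, possibly enlarging the approximation between applications. The reductions modulo $\ell^{m'-c}$ of the homomorphisms of level $m' \geq m$ are compatible, and so define a continuous homomorphism $\rho_\infty : G_\Q \to \cG(\Z_\ell)$. We call $\rho_\infty$ a \emph{limit} of the original approximation. The products of the conjugating elements in Proposition \ref{prop_lifting}(2) converge. Consequently, if $\rho_v$ is a local lift belonging to any of the approximations in the sequence, then
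\begin{equation}\label{eqn_limit}
\rho_\infty|_{G_v} \text{ is } K_{m-c}\text{-conjugate to } \rho_v.
\end{equation}

\begin{lemma}\label{lem_open_image}
Let $Y > 0$. Any $(a, \sigma)$-admissible approximation can be enlarged, by adding $d$ primes greater than $Y$, in such a way that all of its limits have open image in $\cG(\Z_\ell)$.
\end{lemma}

\begin{proof}
Let $m \geq 2$ be the level. Choose $g_1, \dots, g_d \in K_m$ which generate $K_m/K_{m+1}$, and distinct primes $q_1, \dots, q_d > Y$ outside $S$ which split completely in $\Q(\rho)(\zeta_{\ell^{m+2}})$. We use the unramified lift at $q_i$ which sends Frobenius to $g_i$ in case (I), and to $q_i^{1/2} g_i$ in case (II), where $q_i^{1/2} \in 1 + \ell^m \Z_\ell$.

Conjugation by $K_1$ is trivial on $K_m/K_{m+1}$, and the $\ell$th power map induces isomorphisms $K_j/K_{j+1} \to K_{j+1}/K_{j+2}$ for $j \geq 2$. Hence arbitrary $K_1$-conjugates of the $g_i$ generate $K_m$ topologically. By \eqref{eqn_limit}, the image of any limit contains the closure of $[K_m, K_m]$, which is open in $\cG'(\Z_\ell)$. This suffices, because in case (II) the multiplier $\epsilon$ is surjective.
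\end{proof}

\section{Frobenius polynomials}\label{sec_frobenius}

We first prepare for the proof of Theorem \ref{introthm_A}. Let $T$ be a subtorus of the diagonal torus of $\GL_n$, of rank $r \geq 1$. For each $\ell$, let $\mathbf{G}_\ell \subset \GL_{n, \Q_\ell}$ be a connected semisimple group with maximal torus $T$. Let $\cG_\ell$ be the split model over $\Z_\ell$ of its simply connected cover. The roots of $\mathbf{G}_\ell$ are differences of weights of $T$ on $\Q^n$, so only finitely many root systems in $X^*(T)$ occur.

Let $W \subset \GL(X^*(T))$ be the group generated by the Weyl groups of all of the $\mathbf{G}_\ell$. It permutes the weights of $T$ on $\Q^n$, preserving their multiplicities, so it is a finite group generated by reflections. If $s \in W$ is a reflection and $\alpha \in X^*(T)$ is a primitive vector with $s \alpha = - \alpha$, then $(1 - s) X^*(T) \subset \Z \alpha$. These vectors $\alpha$ therefore form a root system with Weyl group $W$, whose weight lattice contains $X^*(T)$. Let $\widetilde{T} \to T$ be the isogeny for which $X^*(\widetilde{T})$ is this weight lattice. By \cite[Ch.~VI, \S 3, No.~4, Theorem 1]{Bou68}, the ring $\Z[X^*(\widetilde{T})]^W$ is a polynomial ring $\Z[\chi_1, \dots, \chi_r]$. The resulting map $\chi : \widetilde{T} \to \mathbf{A}^r$ is the quotient by $W$, and is \'etale in characteristic $0$ at each point with trivial stabilizer. There is a polynomial $P \in \Z[y_1, \dots, y_r][x]$ such that, for each $t \in \widetilde{T}$, the image of $t$ in $\GL_n$ has characteristic polynomial $P(\chi(t); x)$.

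Let $N$ be a positive even integer such that $N X^*(\widetilde{T}) \subset 2 X^*(T)$, and put
\[ \Gamma_\ell = \ker\big(\cG_\ell(\Z_\ell) \to \cG_\ell(\Z_\ell/N\ell \Z_\ell)\big). \]

\begin{lemma}\label{lem_open_set}
Let $\cC \subset \Gamma_\ell$ be a non-empty open set. There is a non-empty open set $U \subset \Z_\ell^r$ such that, for each $y \in U$, the polynomial $P(y; x)$ is the characteristic polynomial of the image in $\GL_n$ of an element of $\cC$.
\end{lemma}

\begin{proof}
Put $\ft = \Lie T$. The set $\log \cC$ is open in $\Lie \mathbf{G}_\ell$. It therefore contains an element $Z_0$ which is conjugate over $\overline{\Q}_\ell$ to an element of $\ft$ with trivial stabilizer in $W$. Let $\ft'$ be the centralizer of $Z_0$, a Cartan subalgebra defined over $\Q_\ell$, and let $\iota : \ft' \otimes \overline{\Q}_\ell \to \ft \otimes \overline{\Q}_\ell$ be the isomorphism given by this conjugation.

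Let $Z \in \ft' \cap \log \cC$. In a faithful representation of $\cG_\ell$ over $\Z_\ell$, the matrix of $Z$ is divisible by $N \ell$. The differentials of the characters of $T$ therefore take values in $N \ell \overline{\Z}_\ell$ at $\iota Z$, and those of the characters of $\widetilde{T}$ take values in $2 \ell \overline{\Z}_\ell$. The exponential converges and is injective on this disc. Hence $\exp(\iota Z) \in \widetilde{T}(\overline{\Z}_\ell)$ is defined, and $\exp(\iota Z_0)$ has trivial stabilizer in $W$.

The Galois conjugates of $\iota$ differ from $\iota$ by elements of $W$, so $Z \mapsto \chi(\exp(\iota Z))$ is an analytic map $\ft' \cap \log \cC \to \Z_\ell^r$. Its derivative at $Z_0$ is invertible, so its image contains a non-empty open set $U$. This set has the required property, because $\exp Z \in \cC$ has characteristic polynomial $P(\chi(\exp(\iota Z)); x)$.
\end{proof}

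\begin{proposition}\label{prop_polynomials}
Let $\cL$ be a finite set of primes, and let $m_\ell \geq \ord_\ell(N \ell)$ for $\ell \in \cL$. There is a bound $B$ with the following property. For each prime $q > B$ and each collection of elements $g_\ell$ in the image of $\Gamma_\ell \to \cG_\ell(\Z/\ell^{m_\ell})$ $(\ell \in \cL)$, there is a polynomial $P_q \in \Z[1/q][x]$ such that every $g_\ell$ has a lift to $\cG_\ell(\Z_\ell)$ with characteristic polynomial $P_q$. If $-1 \in W$, then $P_q$ can be taken pure of weight $0$.
\end{proposition}

\begin{proof}
There are only finitely many collections $(g_\ell)$. By Lemma \ref{lem_open_set}, there is an integer $D$, divisible by exactly the primes in $\cL$, such that for each collection and each $q \notin \cL$ we can take $P_q = P(y; x)$ for every $y \in \Z[1/q]^r$ in a suitable residue class modulo $D$. This proves the first assertion.

If $-1 \in W$, then $\chi$ takes real values on the maximal compact subgroup of $\widetilde{T}(\bC)$. Since $\chi$ is generically \'etale, the image of this subgroup contains an open ball in $\bR^r$. When $q$ is large, the points of $q^{-1} \Z^r$ in this ball represent every residue class modulo $D$. For such a point $y$, all roots of $P(y; x)$ have absolute value $1$.
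\end{proof}

We now prove the corresponding statement for abelian surfaces.

\begin{lemma}\label{lem_curves}
Let $D \geq 1$. For every sufficiently large prime $q$, and every $g \in \GSp_4(\Z/D)$ of multiplier $q$, there is a separable monic sextic $f \in \F_q[x]$ such that Frobenius acts as $g$ in some symplectic basis of $J_f[D]$. If also $q \equiv 1 \bmod D$, there is an elliptic curve over $\F_q$ all of whose $D$-torsion points are rational.
\end{lemma}

\begin{proof}
The family of curves $y^2 = f(x)$ over the space of separable monic complex sextics has monodromy group $\Sp_4(\Z)$ \cite{ACa79}. The cover of this space which classifies symplectic bases of $J_f[D]$ is therefore geometrically connected in characteristic $0$, and so also in all large characteristics. By the Lang--Weil estimate, its twist by $g$ has an $\F_q$-point once $q$ is large (compare \cite[\S 9.7]{KS99}). The second assertion follows in the same way from the family of Weierstrass cubics, whose monodromy group is $\SL_2(\Z)$.
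\end{proof}

\begin{proposition}\label{prop_surfaces}
Let $\cL$ be a finite set of primes, and for $\ell \in \cL$ let $\cG_\ell \in \{\GSp_4, \cH\}$ and $m_\ell \geq 1$. There is a bound $B$ with the following property. For each prime $q > B$ and each collection of elements $g_\ell \in \cG_\ell(\Z/\ell^{m_\ell})$ of multiplier $q$, there is a separable monic sextic $f_q \in \F_q[x]$ such that, for every $\ell \in \cL$, Frobenius on $V_\ell J_{f_q}$ is $\GSp_4(\Q_\ell)$-conjugate to a lift of $g_\ell$ to $\cG_\ell(\Z_\ell)$.
\end{proposition}

\begin{proof}
Fix $\ell$ and $g_\ell$, and write $\nu$ for the multiplier. Let $U \subset \GSp_4(\Z_\ell)$ be the set of elements which have four distinct eigenvalues and are $\GSp_4(\Q_\ell)$-conjugate to a lift of $g_\ell$ to $\cG_\ell(\Z_\ell)$. If $\gamma \in \cG_\ell(\Q_\ell)$ has distinct eigenvalues, then $\Ad \gamma - 1$ is invertible on $(\Lie \GSp_4/\Lie \cG_\ell) \otimes \Q_\ell$. The conjugation map $\GSp_4 \times \cG_\ell \to \GSp_4$ is thus a submersion at $(1, \gamma)$, and it follows that $U$ is open.

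The lifts of $g_\ell$ with a given multiplier form a coset of an open subgroup of $\cG_\ell'(\Z_\ell)$, and any such coset contains elements with distinct eigenvalues. Hence $\nu(U)$ is the whole of the compact set $\nu(g_\ell) + \ell^{m_\ell} \Z_\ell$. Since $\nu$ is an open map, there is an integer $k$ such that each element of this set is the multiplier of some $\gamma \in U$ whose entire congruence class modulo $\ell^k$ lies in $U$. There are only finitely many pairs $(\ell, g_\ell)$, so we can use the same $k$ for all of them. Now apply Lemma \ref{lem_curves} with $D = \prod_{\ell \in \cL} \ell^k$.
\end{proof}

The last lemma of this section is what makes strict compatibility possible.

\begin{lemma}\label{lem_global_curve}
Let $\cP_0$ be a finite set of odd primes, and for each $q \in \cP_0$ let $f_q \in \F_q[x]$ be a separable monic sextic. Let $\ell^k$ be a prime power and let $\delta > 0$. Then there is a separable monic sextic $f \in \Z[x]$ with the following properties:
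\begin{enumerate}
\item $f \equiv f_q \bmod q$ for each $q \in \cP_0$.
\item The representation $G_\Q \to \GSp_4(\Z/\ell^k)$ on $J_f[\ell^k]$ is surjective.
\item The sum of $1/\log q$ over the odd primes $q$ dividing $\disc f$ is less than $\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Using Dirichlet's theorem and Lemma \ref{lem_curves}, we can enlarge $\cP_0$ and choose the new polynomials $f_q$ so that (1) forces the image in (2) to meet every conjugacy class. No proper subgroup of a finite group does this, so (1) then implies (2). Choose $Y \geq 3$ such that $64 \sum_{q > Y} 1/(q \log q) < \delta/2$, the sum being over primes, and enlarge $\cP_0$ again so that it contains all odd primes $q \leq Y$.

Let $D$ be the product of the primes in $\cP_0$ and let $H$ be a large integer. Consider the $H^6$ monic sextics which satisfy (1) and have coefficients in $[1, DH]$. Exactly $q^5$ monic sextics over $\F_q$ are inseparable. If $q \notin \cP_0$ and $q \leq H$, the proportion of our sextics with $q \mid \disc f$ is therefore at most $64/q$. Moreover, $\disc f$ is non-zero and is $O(H^{10})$, so it has at most $10$ prime factors greater than $H$ once $H$ is large. The average of the sum in (3) is thus at most $\delta/2 + 10/\log H$, which is less than $\delta$ for large $H$.
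\end{proof}

\section{The main theorems}\label{sec_main}

We can now prove the results stated in the introduction, in the following slightly more precise forms.

\begin{theorem}\label{thm_formal_character}
For each prime $\ell$, let $\mathbf{G}_\ell \subset \GL_{n, \Q_\ell}$ be a split connected semisimple group. The following are equivalent:
\begin{enumerate}
\item There is a system $(\rho_\ell)_\ell$, compatible outside a set of density zero, such that $\rho_\ell$ has monodromy group $\mathbf{G}_\ell$ for every $\ell$.
\item The groups $\mathbf{G}_\ell$ all have the same formal character.
\item There is a system $(\rho_\ell)_\ell$, compatible outside a sparse set, such that each $\rho_\ell$ has open image in $\mathbf{G}_\ell(\Q_\ell)$ and is de Rham with Hodge--Tate weights independent of $\ell$.
\end{enumerate}
If these conditions hold and $-1$ lies in the Weyl group of some $\mathbf{G}_\ell$, then the polynomials $P_q$ in (3) can be taken pure of weight $0$.
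\end{theorem}

\begin{proof}
Clearly (3) implies (1). To see that (1) implies (2), we recall Serre's argument. Every finite quotient of the image of $\rho_\ell$ is finitely ramified, so the Frobenius elements at any set of unramified primes of density one are dense in this image. The Zariski closure of the set of characteristic polynomials of $\mathbf{G}_\ell$ is therefore the Zariski closure of the $P_q$, for $q$ in any set of density one on which \eqref{eqn_compatible} holds. It is thus defined over $\Q$ and independent of $\ell$. The irreducible components of its pre-image in the diagonal torus are conjugates of a maximal torus of $\mathbf{G}_\ell$, and (2) follows. The remaining assertions are proved in \S\S \ref{subsec_start}--\ref{subsec_limit}.
\end{proof}

\begin{theorem}\label{thm_surfaces}
Let $\cR$ be a set of primes. Put $\cG_\ell = \cH$ if $\ell \in \cR$ and $\cG_\ell = \GSp_4$ otherwise. There are a sparse set $\Sigma$, abelian surfaces $A_q/\Q_q$ for all primes $q$, and homomorphisms $\rho_\ell : G_\Q \to \cG_\ell(\Z_\ell)$ for all primes $\ell$, with the following properties:
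\begin{enumerate}
\item Each $\rho_\ell$ has open image and multiplier $\epsilon$, and $\rho_\ell|_{G_\ell} \otimes \Q_\ell$ is the rational Tate module of an abelian surface over $\Q_\ell$.
\item If $q \notin \Sigma$, then $A_q$ has good reduction.
\item For each $\ell$, the set of primes $q$ such that $\rho_\ell|_{G_q} \otimes \Q_\ell \not\cong V_\ell A_q$ is finite. If $\cR$ is finite, then this set is contained in $\Sigma$ for every $\ell$.
\end{enumerate}
\end{theorem}

We refer to the two situations as case (I) and case (II), in agreement with \S \ref{sec_lifting}.

\subsection{Initial approximations}\label{subsec_start}

For each $\ell$ we define an element $\sigma_\ell \in G_\Q$, integers $a_\ell$ and $m_\ell^0$, and a class of finitely ramified homomorphisms $r_\ell : G_\Q \to \cG_\ell(\Z_\ell)$, which we call \emph{initial}. The reduction modulo $\ell^{m_\ell^0}$ of an initial homomorphism, together with the restrictions of $r_\ell$ to a large enough finite set of decomposition groups, will be an $(a_\ell, \sigma_\ell)$-admissible approximation. It is important that $m_\ell^0$ does not depend on the choice of $r_\ell$. We write $c_\ell$ for the constant attached to $a_\ell$ by \eqref{eqn_constants}.

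In case (I), we may assume that the groups are non-trivial and, after conjugation, that they share a diagonal maximal torus $T$. We use the notation of \S \ref{sec_frobenius}. Let $\sigma_\ell \in G_\infty$ be complex conjugation, and let $a_\ell = \ord_\ell 2$. If $\ell$ is odd then $c_\ell = 0$, since $\kappa(1, d) = 2$. We take $N$ to be divisible by $2^{c_2}$, so that $\Gamma_\ell$ acts trivially on $\fg/\ell^{c_\ell + 1}$ for every $\ell$. As only finitely many root systems occur, there is a subgroup of finite index in $X_*(T)$ whose elements lift to cocharacters of every $\cG_\ell$. Fix any element $\mu$ of this subgroup, and put
\[ r_\ell = \mu(\langle \epsilon \rangle^N) : G_\Q \to \Gamma_\ell, \]
where $\langle \cdot \rangle$ is the projection from $\Z_\ell^\times$ to $1 + 2 \ell \Z_\ell$. The resulting representation in $\GL_n$ is de Rham, and its Hodge--Tate weights are given by $N \mu$. (For generic $\mu$ they are distinct, provided that the weights of $T$ on $\Q^n$ are distinct.)

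Condition (A2) holds because $r_\ell(\sigma_\ell) = 1$. Since $\cG_\ell$ is simply connected, $\fg$ has a basis consisting of root elements: in the usual notation for a Chevalley basis, we take $X_\alpha$ for each root $\alpha$ and
\[ \Ad(u_\alpha(1)) X_{-\alpha} = X_{-\alpha} + H_\alpha - X_\alpha \]
for each simple root $\alpha$. Condition (A1) therefore holds, with summands of rank one. We put $m_\ell^0 = 2 c_\ell + 2 + \ord_\ell N$. All approximations derived from $r_\ell$ then take values in the image of $\Gamma_\ell$.

In case (II), we use two supersingular primes to supply central elements. The Jacobian of $y^2 = x^6 + 1$ is isogenous to the square of $y^2 = x^3 + 1$, and on these varieties $\Frob_q^2$ acts as $-q$ for $q \in \{5, 11\}$. Every initial homomorphism will be the Tate module of an abelian surface with the same property. Given $\ell$, choose $q \in \{5, 11\}$ with $q \neq \ell$, and a Frobenius lift $\phi \in G_q$. Put $\sigma_\ell = \phi^k$, where $k \in \widehat{\Z}$ has $\ell$-component $|\GSp_4(\F_q)|$ and all other components zero. The $\ell$-adic cyclotomic character is non-trivial on $\sigma_\ell$. Moreover,
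\begin{equation}\label{eqn_central}
r_{\ell'}(\sigma_\ell) \text{ is scalar for every } \ell' \text{ and every initial } r_{\ell'}.
\end{equation}
Indeed, if $\ell' \neq q$ this holds because $k \in 2 \widehat{\Z}$, and if $\ell' = q$ it holds because $g^k = 1$ for all $g \in \GSp_4(\Z_q)$.

If $\ell \in \cR$, we take $r_\ell = T_\ell E_0 \oplus T_\ell E_0$, where $E_0$ is the elliptic curve $y^2 = x^3 + 55 x + 1$. Its $j$-invariant is not an integer, so $T_\ell E_0$ has open image \cite{Ser68}. Both summands of $\fg = \mathfrak{sl}_2 \oplus \mathfrak{sl}_2$ are therefore absolutely irreducible over $\Q_\ell$. By Burnside's theorem, (A1) and (A2) hold for all large enough $a_\ell$, and we fix one such value.

If $\ell \notin \cR$, we choose $a_\ell$ so that $\epsilon(\sigma_\ell) - 1$ divides $\ell^{a_\ell}$ and the $\Z_\ell$-span of $\Ad \GSp_4(\Z_\ell)$ contains $\ell^{a_\ell} \End(\fg)$. An initial homomorphism is then any $r_\ell = T_\ell J_f$ which is surjective modulo $\ell^{a_\ell + 1}$, where $f \in \Z[x]$ is a monic sextic congruent to $x^6 + 1$ modulo $55$. Nakayama's lemma shows that the span of $\Ad r_\ell(G_\Q)$ contains $\ell^{a_\ell} \End(\fg)$, so (A1) holds. For every $\ell$ in case (II), we put $m_\ell^0 = 2 c_\ell + 2$.

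\subsection{Passage to the limit}\label{subsec_limit}

By a \emph{local datum} at a prime $q$ we mean a polynomial $P_q$ in case (I), and an abelian surface $A_q/\Q_q$ in case (II). A homomorphism $G_q \to \cG_\ell(\Z_\ell)$ \emph{matches} the datum if, in case (I), it is unramified with Frobenius polynomial $P_q$, or if, in case (II), it is isomorphic over $\Q_\ell$ to $V_\ell A_q$. We write $B(\cL, (m_\ell))$ for the bound given by Proposition \ref{prop_polynomials} in case (I), and by Proposition \ref{prop_surfaces} in case (II).

A \emph{stage} of the construction consists of the following data:
\begin{itemize}
\item A finite set $\cL$ of primes and, for each $\ell \in \cL$, an $(a_\ell, \sigma_\ell)$-admissible approximation of some level $m_\ell$, with set of places $S_\ell$.
\item A finite set $\cP$ of primes which contains the primes in each $S_\ell$ and all primes $q \leq B(\cL, (m_\ell))$.
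\item A subset $\Sigma \subset \cP$, and a local datum at each $q \in \cP$. In case (II) we require that, for $q \notin \Sigma$, the surface $A_q$ has good reduction of the form $J_{f_q}$.
\end{itemize}
We begin with $\cL = \emptyset$ and with $\cP = \Sigma$ a large enough finite set, containing $2$, $5$, $11$ and the primes of bad reduction of $E_0$. The local data at these primes are arbitrary.

At any stage, we can \emph{settle} a prime $q \notin \cP$, as follows. Every approximation is unramified at $q$, and $q > B(\cL, (m_\ell))$. Proposition \ref{prop_polynomials} or Proposition \ref{prop_surfaces} therefore gives a local datum at $q$, together with matching unramified lifts for all $\ell \in \cL$. In case (I) we take $P_q$ to be pure if $-1 \in W$, and in case (II) we take $A_q$ to be the Jacobian attached to any monic lift of $f_q$ to $\Z_q[x]$. We enlarge each approximation using these lifts, and add $q$ to $\cP$.

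We pass from one stage to the next by means of two operations. Each depends on a parameter $\delta > 0$, and increases $\sum_{q \in \Sigma} 1/\log q$ by less than $\delta$.

\emph{Introducing a prime $\ell \notin \cL$.} First settle every prime outside $\cP$ up to the larger of $\ell$ and the bound $B$ associated to $\cL \cup \{\ell\}$, where $\ell$ is given the level $m_\ell^0$. Then choose an initial homomorphism $r_\ell$. There is a choice only in case (II) with $\ell \notin \cR$. Here we use Lemma \ref{lem_global_curve} to find $f$ with $f \equiv x^6 + 1 \bmod 55$ and $f \equiv f_q \bmod q$ for all $q \in \cP - \Sigma$, and such that the sum in that lemma is less than $\delta/2$. Then $r_\ell$ matches the local datum at each $q \in \cP - \Sigma$ other than $\ell$. If $\ell \notin \Sigma$, we replace $A_\ell$ by $(J_f)_{\Q_\ell}$, so that $r_\ell$ matches at $\ell$ too. This does not change the reduction of $A_\ell$, and so does not affect matching for any other member of $\cL$.

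Form the approximation of level $m_\ell^0$ given by $r_\ell$, taking $S_\ell$ to consist of $\infty$, the primes in $\cP$ and the primes at which $r_\ell$ ramifies. Enlarge it as in Lemma \ref{lem_open_image}, with $Y$ so large that $d/\log Y < \delta/2$. Finally, settle the primes of $S_\ell - \cP$ for the old approximations only, add these primes to $\Sigma$, and add $\ell$ to $\cL$.

\emph{Raising the level at $\ell \in \cL$.} First settle every prime outside $\cP$ up to the bound $B$ obtained by replacing $m_\ell$ with $m_\ell + 1$. Then apply Proposition \ref{prop_lifting} to the approximation at $\ell$, taking $Y$ greater than every element of $\cP$ and so large that $3d/\log Y < \delta$. The resulting set $Q$ is added to both $\cP$ and $\Sigma$. It remains to specify the field $L_0$, and the local data and lifts at the primes of $Q$.

In case (I), we take $L_0 = \Q$, arbitrary local data, and the lifts given by Lemma \ref{lem_local_lifts}. In case (II), put $D = \prod_{\ell' \in \cL} (\ell')^{m_{\ell'} + 3}$, and let $L_0$ be the compositum of $\Q(\zeta_D)$ and the fields cut out by the approximations at all $\ell' \in \cL - \{\ell\}$. The local lifts at $5$ and $11$ are still conjugates of the restrictions of the initial homomorphisms, so $\sigma_\ell$ is central in $\Gal(L_0/\Q)$ by \eqref{eqn_central}. We also take $Y$ large enough for Lemma \ref{lem_curves} to apply to $D$. For each $q \in Q$ there is then an elliptic curve $E_q/\Q_q$ with good reduction such that $G_q$ acts trivially on $E_q[D]$. Let $A_q$ be the product of $E_q$ and a Tate curve. The restriction to $G_q$ of the new approximation at $\ell$ is of unipotent type, and so is that of every other approximation, being trivial. Lemma \ref{lem_local_lifts}, with $\eta = T_{\ell'} E_q$, gives lifts which match $A_q$ for all $\ell' \in \cL$. We add $q$ to every $S_{\ell'}$, with these lifts.

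Now carry out an infinite sequence of these operations, using $\delta = 2^{-j}$ for the $j$th, in which every prime is introduced once and afterwards has its level raised infinitely often. In case (II) with $\cR$ finite, we introduce the primes of $\cR$ before doing anything else, and then replace $\Sigma$ by the whole of the finite set $\cP$ reached at that point. Every prime eventually belongs to $\cP$, and its local datum is changed at most once. The union of the sets $\Sigma$, which we again denote by $\Sigma$, is sparse.

Let $\rho_\ell$ be the limit of the approximations at $\ell$. It has open image in $\cG_\ell(\Z_\ell)$, by Lemma \ref{lem_open_image}. By \eqref{eqn_limit}, its restriction to $G_\ell$ is conjugate to that of $r_\ell$, and it matches the local datum at every prime at which one of its approximations has a matching lift.

In case (I), this includes every prime outside $\Sigma$ which enters $\cP$ after the introduction of $\ell$ is complete. Composing with $\cG_\ell \to \mathbf{G}_\ell$, we obtain the system required by Theorem \ref{thm_formal_character}.

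In case (II), it includes every prime which enters $\cP$ after the introduction of $\ell$ is complete, whether or not it lies in $\Sigma$. Only finitely many primes are therefore exceptional for $\ell$. If $\ell \notin \cR$, they all lie in $\Sigma$ by the choice of $f$. If $\ell \in \cR$ and $\cR$ is finite, they all lie in $\Sigma$ because we enlarged $\Sigma$ after introducing the primes of $\cR$. This proves Theorem \ref{thm_surfaces}. \qed

\begin{thebibliography}{NSW08}

\bibitem[A'C79]{ACa79} N.~A'Campo, \emph{Tresses, monodromie et le groupe symplectique}, Comment. Math. Helv. \textbf{54} (1979), 318--327.

\bibitem[Bou68]{Bou68} N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres IV--VI}, Hermann, Paris, 1968.

\bibitem[Chi04]{Chi04} C.~Chin, \emph{Independence of $\ell$ of monodromy groups}, J. Amer. Math. Soc. \textbf{17} (2004), 723--747.

\bibitem[Dai26]{Dai26} B.~Dai, \emph{Irreducibility of polarized automorphic Galois representations of type $G_2$}, preprint, arXiv:2611.39157.

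\bibitem[FKP21]{FKP21} N.~Fakhruddin, C.~Khare, and S.~Patrikis, \emph{Relative deformation theory, relative Selmer groups, and lifting irreducible Galois representations}, Duke Math. J. \textbf{170} (2021), 3505--3599.

\bibitem[FW25]{FW25} Z.~Feng and D.~Whitmore, \emph{Irreducibility of polarized automorphic Galois representations in infinitely many dimensions}, preprint, arXiv:2507.22631.

\bibitem[HR08]{HR08} S.~Hamblen and R.~Ramakrishna, \emph{Deformations of certain reducible Galois representations, II}, Amer. J. Math. \textbf{130} (2008), 913--944.

\bibitem[KLR05]{KLR05} C.~Khare, M.~Larsen, and R.~Ramakrishna, \emph{Constructing semisimple $p$-adic Galois representations with prescribed properties}, Amer. J. Math. \textbf{127} (2005), 709--734.

\bibitem[KR01]{KR01} C.~Khare and C.~S. Rajan, \emph{The density of ramified primes in semisimple $p$-adic Galois representations}, Int. Math. Res. Not. (2001), no.~12, 601--607.

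\bibitem[KS99]{KS99} N.~M. Katz and P.~Sarnak, \emph{Random matrices, Frobenius eigenvalues, and monodromy}, Amer. Math. Soc. Colloq. Publ., vol.~45, 1999.

\bibitem[LP92]{LP92} M.~Larsen and R.~Pink, \emph{On $\ell$-independence of algebraic monodromy groups in compatible systems of representations}, Invent. Math. \textbf{107} (1992), 603--636.

\bibitem[Mil06]{Mil06} J.~S. Milne, \emph{Arithmetic duality theorems}, second ed., BookSurge, 2006.

\bibitem[NSW08]{NSW} J.~Neukirch, A.~Schmidt, and K.~Wingberg, \emph{Cohomology of number fields}, second ed., Springer, 2008.

\bibitem[NT23]{NT23} J.~Newton and J.~A. Thorne, \emph{Adjoint Selmer groups of automorphic Galois representations of unitary type}, J. Eur. Math. Soc. \textbf{25} (2023), 1919--1967.

\bibitem[PT15]{PT15} S.~Patrikis and R.~Taylor, \emph{Automorphy and irreducibility of some $l$-adic representations}, Compos. Math. \textbf{151} (2015), 207--229.

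\bibitem[Ram00]{Ram00} R.~Ramakrishna, \emph{Infinitely ramified Galois representations}, Ann. of Math. (2) \textbf{151} (2000), 793--815.

\bibitem[Ser68]{Ser68} J.-P. Serre, \emph{Abelian $l$-adic representations and elliptic curves}, Benjamin, New York, 1968.

\bibitem[Ser81]{Ser81} J.-P. Serre, \emph{Lettres \`a Ken Ribet du 1/1/1981 et du 29/1/1981}, {\OE}uvres, vol.~IV, no.~133, Springer, 2000.

\bibitem[Ser92]{Ser92} J.-P. Serre, \emph{Topics in Galois theory}, Jones and Bartlett, Boston, 1992.

\bibitem[Tho22]{Tho22} J.~A. Thorne, \emph{On the vanishing of adjoint Bloch--Kato Selmer groups of irreducible automorphic Galois representations}, arXiv preprint, 2022.

\end{thebibliography}
\end{document}
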